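# Convergence and exact summation of finite temperature expectation values of boundary operators in the sinh-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The form factor series for thermal one-point functions of boundary operators is studied in the sinh-Gordon model with its two-parameter integrable boundary condition. The boundary form factor equations are solved in closed form for any number of particles. The series is proved to converge absolutely at every temperature and coupling, for a class of operators that contains all boundary exponentials. It is then summed in terms of solutions of one linear integral equation. For $e^{kb\Phi/2}$ with integer $k$ the result is a finite sum of integrals of dimension at most $|k|$.

## 1 Introduction

This paper evaluates thermal averages of boundary operators in the integrable theory [2] with Euclidean action

$$
\mathcal A=\int d\tau\left(\int_{-\infty}^0dx\Big[\tfrac12(\partial\Phi)^2+\frac{m_0^2}{b^2}\cosh b\Phi\Big]+h_+e^{b\Phi(0)/2}+h_-e^{-b\Phi(0)/2}\right).
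$$

Following the bulk formula of LeClair and Mussardo [3], Takács [1] conjectured that at temperature $1/R$ a boundary operator has the expectation value

$$
\langle\mathcal O\rangle^R=\sum_{n=0}^\infty\frac1{n!}\int_0^\infty\prod_{j=1}^n d\mu(\theta_j)\,F^c_{2n}(\theta_1,\dots,\theta_n),\qquad d\mu=\nu(\theta)\frac{d\theta}{2\pi},\quad \nu=\frac1{1+e^{\epsilon}} .\tag{1.1}
$$

Here $\epsilon$ is the pseudo-energy and $F^c_{2n}$ is the connected diagonal form factor. He verified (1.1) to third order in $e^{-mR}$, where $m$ is the particle mass.

Pozsgay [4] later derived all terms of the series from the finite volume matrix elements of [5]. His derivation assumes that the series converges and that the sum commutes with the thermodynamic limit. Exact expressions for the corresponding *bulk* averages are known in the sinh-Gordon model [6, 7] and in the Lieb–Liniger gas [8, 9]. To my knowledge, for interacting boundary theories there are none beyond those that follow from the free energy and the conservation laws.

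Even the terms of (1.1) were not available in the sinh-Gordon model. The form factors of the boundary exponentials were computed up to four particles in [11], and special Dirichlet solutions were found in [12]. A solution for all particle numbers was obtained for the Lee–Yang model in [13], where the sinh-Gordon case was left open.

Section 2 solves the sinh-Gordon form factor equations completely. Section 3 states the main results, the convergence of (1.1) and its sum. Section 4 computes all connected form factors. Section 5 proves the main results and justifies the exchange of limits assumed in [4]. Section 6 concludes, and three appendices contain the longer proofs.

## 2 The boundary form factor bootstrap

### 2.1 The recursion relations

Put

$$
\beta=\frac{\pi b^2}{2(8\pi+b^2)}\in\Big(0,\frac\pi2\Big),\qquad \omega=e^{2i\beta},\qquad [k]=\frac{\sin2k\beta}{\sin2\beta},
$$

$$
y(z)=z+z^{-1},\qquad s(z)=z-z^{-1},\qquad \zeta(z)=1-\frac{2i\sin2\beta}{s(z)} .
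$$

For a rapidity $\theta_j$ write $z_j=e^{\theta_j}$, $y_j=y(z_j)$ and $s_j=s(z_j)$. The $S$ matrix is $S(\theta)=\zeta(e^\theta)/\zeta(e^{-\theta})$, and

$$
\varphi(\theta)=-i\partial_\theta\log S(\theta)=\frac{2\sin2\beta\cosh\theta}{\sinh^2\theta+\sin^22\beta},\qquad \int_{-\infty}^\infty\frac{d\theta}{2\pi}\varphi(\theta)=1 .
$$

The reflection factor $\mathcal R(\theta)$ depends on the boundary couplings through the factors $(\sinh\theta+i\sin\gamma_a)/(\sinh\theta-i\sin\gamma_a)$, $a=1,2$. Define

$$
\kappa_a=2\cos\gamma_a,\qquad d(y)=(y-\kappa_1)(y-\kappa_2),\qquad v(y)=d(y)d(-y).
$$

From section 3 on it is assumed that $v(y)\ne0$ for $y\ge2$. For unitary boundary conditions this excludes only the thresholds $\sin\gamma_a=0$.

The boundary form factors have the form [10, 11]

$$
F_n=\Big(\frac{4\sin2\beta}{f(i\pi)}\Big)^{n/2}G_n(y_1,\dots,y_n)\prod_i r(\theta_i)\prod_{i<j}f(\theta_i-\theta_j)f(\theta_i+\theta_j),\tag{2.1}
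$$

where $G_n\prod_iy_i\prod_{i<j}(y_i+y_j)$ is a symmetric polynomial. The minimal form factors $f$ and $r$ are regular at all arguments used below, and satisfy

$$
f(\theta)f(\theta+i\pi)=\frac1{\zeta(e^{-\theta})},\qquad r(\theta)r(\theta+i\pi)f(2\theta+i\pi)=\frac{y^2s^2}{v(y)} .\tag{2.2}
$$

The bootstrap equations reduce to two recursions, eqs. (3.5)–(3.7) of [11]. With $y=y(z)$, $s=s(z)$ and $A(z)=\prod_{i=1}^n\zeta(zz_i)\zeta(z/z_i)$, they read

$$
\lim_{y'\to-y}(y+y')\,G_{n+2}(y',y,y_1,\dots,y_n)=\frac{v(y)\,[A(1/z)-A(z)]}{4i\sin2\beta\;y^2s}\,G_n,\tag{2.3}
$$

$$
\lim_{y\to0}y\,G_{n+1}(y,y_1,\dots,y_n)=\frac{\kappa_1\kappa_2}{4\sin2\beta}\Big[\prod_i\Big(1-\frac{2\sin2\beta}{y_i}\Big)-\prod_i\Big(1+\frac{2\sin2\beta}{y_i}\Big)\Big]G_n .\tag{2.4}
$$

An *operator* will mean a solution of these equations.

Following [11], the normalized exponential $V_k=e^{kb\Phi/2}/\langle0|e^{kb\Phi/2}|0\rangle$ is the solution for which

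$$
\hat G_n(z_1,\dots,z_n)=\lim_{t\to\infty}G_n\big(y(tz_1),\dots,y(tz_n)\big)
$$

exists and equals the bulk solution of Koubek and Mussardo [15]. That solution is homogeneous of degree zero, has poles only at $z_i=-z_j$, and obeys the limiting form of (2.3). It also satisfies $\hat G_0=1$ and the cluster property $\hat G_n\to[k]\hat G_{n-1}$ for $z_n\to\infty$.

### 2.2 Solution in closed form

Let

$$
w(u)=\frac{i\,d(y(u))}{2\sin2\beta\;y(u)s(u)},\qquad \chi(u,x)=\frac{x-y(u/\omega)}{x-y(u)} .
$$

For a symmetric polynomial $P_\ell$ in $\ell$ variables define

$$
G_n[P_\ell]=\sum_{\substack{J\subset\{1,\dots,n\}\\|J|=\ell}}P_\ell(y_J)\sum_{\substack{u_i=z_i^{\pm1}\\ i\notin J}}\ \prod_{i\notin J}w(u_i)\prod_{\substack{i<i'\\ i,i'\notin J}}\zeta(u_iu_{i'})\prod_{i\notin J,\ j\in J}\chi(u_i,y_j).\tag{2.5}
$$

**Theorem 1.** *Each $G_n[P_\ell]$ solves the bootstrap equations. Every solution can be written uniquely as $G_n=\sum_{\ell=0}^nG_n[P_\ell]$, with a sequence $P_0,P_1,\dots$ independent of $n$. The exponential $V_k$ corresponds to the constants*

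$$
P_\ell=c_\ell(k)=\prod_{j=0}^{\ell-1}\big([k]-[j]\big).\tag{2.6}
$$

The proof is in appendix A. For $V_k$ the theorem gives $G_1=[k]$ and $G_2=[k]^2-[k]\kappa_1\kappa_2/(y_1y_2)$, as in [11].

Solutions were counted by the kernels of the recursions in [14]. Sums over signs are familiar from the bulk free field representation [16]. The summand of (2.5) has the shape of the coefficients of van Diejen's difference operators [17] at $q=-1$.

## 3 An exact formula for the expectation values

Call an operator *admissible* if there are constants $C,D$ such that

$$
|P_\ell(x_1,\dots,x_\ell)|\le C^{\ell+1}\prod_a(1+|x_a|)^D\qquad\text{for all $\ell$ and all complex }x_a .\tag{3.1}
$$

This includes every operator with finitely many nonzero $P_\ell$. It also includes every $V_k$ with $k\in\mathbb C$, and the $k$-derivatives of $V_k$, which generate the powers of the field.

Call a filling function $\nu$ *admissible* if it is smooth, satisfies $0\le\nu\le\nu_*<1$, and decays exponentially in $y$.

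The thermal filling is admissible for every $R>0$. To see this, write the thermodynamic Bethe Ansatz (TBA) equation for $\mathcal L=\log(1+e^{-\epsilon})$ as

$$
\mathcal L=\log\big(1+e^{-mR\cosh\theta+\varphi*\mathcal L}\big),\qquad (\varphi*\mathcal L)(\theta)=\int_{-\infty}^\infty\frac{d\theta'}{2\pi}\varphi(\theta-\theta')\mathcal L(\theta').
$$

The right-hand side maps the set $0\le\mathcal L\le-\log(1-e^{-mR})$ into itself, and is a contraction in the supremum norm with constant $e^{-mR}$. The fixed point is smooth and $O(e^{-mR\cosh\theta})$. By the equation it therefore stays strictly below the upper bound. Since $\nu=1-e^{-\mathcal L}$, one can take $\nu_*<e^{-mR}$.

**Theorem 2.** *For an admissible operator and an admissible filling,*

$$
\sum_n\frac{t^n}{n!}\int\prod_jd\mu(\theta_j)\,|F^c_{2n}|<\infty\qquad\text{for }0\le t<1/\nu_* .
$$

*In particular (1.1) converges absolutely at every temperature and coupling, and its $n$-th term is $O(e^{-nmR})$ as $n\to\infty$.*

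To state the sum, introduce the kernels

$$
K(\theta,\theta')=\varphi(\theta-\theta')-\varphi(\theta+\theta'),\qquad \tilde K(\theta,\theta')=\tilde\varphi(\theta-\theta')-\tilde\varphi(\theta+\theta'),
$$

$$
\tilde\varphi(\theta)=-\frac2{\sinh\theta}-\frac{2\cos2\beta\,\sinh\theta}{\sinh^2\theta+\sin^22\beta},
$$

and, for $r=1,2,\dots$, the functions

$$
q_r(\theta)=2\sin\big((2r-1)\beta\big)\sinh\big((2r-1)\theta\big),\qquad \tilde q_r(\theta)=2\cos\big((2r-1)\beta\big)\cosh\big((2r-1)\theta\big).
$$

Their dressed versions are

$$
q_r^{\rm dr}(\theta)=q_r(\theta)+\int_0^\infty d\mu(\theta')K(\theta,\theta')q_r^{\rm dr}(\theta'),\qquad
\tilde q_r^{\rm dr}(\theta)=\tilde q_r(\theta)+{\rm P.V.}\!\int_0^\infty d\mu(\theta')\tilde K(\theta,\theta')q_r^{\rm dr}(\theta').\tag{3.2}
$$

The first equation is solved by its Neumann series, and the second is a definition. Finally let

$$
M(x,x')=x^2+x'^2-2xx'\cos2\beta-4\sin^22\beta,\qquad E(x,x')=\frac{x-x'}{(x+x')M(x,x')} .
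$$

Take rapidities labelled by two disjoint sets $J_1,J_2$ with $|J_1|+2|J_2|=\ell$, and signs $\eta_i$ for $i\in J_1$. From these data form a list of variables $x_1,\dots,x_\ell$, each with an associated row vector indexed by $r=1,\dots,\ell$:

| label | variable $x_a$ | row $\mathcal Q_{ar}$ | type |
|---|---|---|---|
| $i\in J_1$ | $\eta_iy_i$ | $q_r^{\rm dr}(\theta_i)$ | plain |
| $j\in J_2$, first entry | $y_j$ | $q_r^{\rm dr}(\theta_j)$ | plain |
| $j\in J_2$, next entry | $-y_j$ | $\tilde q_r^{\rm dr}(\theta_j)$ | tilded |

Define the weight

$$
W=\frac{P_\ell(x_1,\dots,x_\ell)}{\prod_ad(x_a)}\ {\prod_{a<a'}}'E(x_{a'},x_a)\prod_{i\in J_1}\big(4s_i\cos\beta\big)\prod_{j\in J_2}\frac{-4y_js_j}{y_j^2-4\sin^2\beta}.\tag{3.3}
$$

The prime omits the factors in which both variables come from the same $j\in J_2$.

**Theorem 3.** *For an admissible operator and an admissible filling, the sum of (1.1) is $\sum_{\ell\ge0}\mathcal I_\ell[P_\ell]$, where $\mathcal I_0=P_0$ and*

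$$
\boxed{\ \mathcal I_\ell[P_\ell]=\sum_{n_1+2n_2=\ell}\frac1{n_1!\,n_2!}\int_0^\infty\prod_{i=1}^{n_1+n_2}d\mu(\theta_i)\sum_{\eta_1,\dots,\eta_{n_1}=\pm}W\ \det_{1\le a,r\le\ell}\mathcal Q_{ar}\ }\tag{3.4}
$$

*with $J_1=\{1,\dots,n_1\}$ and $J_2=\{n_1+1,\dots,n_1+n_2\}$. The integrals converge absolutely, and $|\mathcal I_\ell|\le C e^{-c\,\ell^2/\log^3(\ell+2)}$ for some $C,c>0$.*

For the exponentials this gives

$$
\langle V_k\rangle^R=\sum_{\ell\ge0}\mathcal I_\ell[1]\prod_{j=0}^{\ell-1}\big([k]-[j]\big).\tag{3.5}
$$

This is an entire function of $k$, and for a positive integer $k$ the sum stops at $\ell=k$. The value for $-k$ follows by the substitution $\kappa_2\to-\kappa_2$, because this substitution combined with $G_n\to(-1)^nG_n$ preserves (2.3) and (2.4) and reverses the sign of $[k]$.

## 4 Connected boundary form factors

### 4.1 The diagonal limit

Let $\theta_1,\dots,\theta_n$ be distinct and positive. The connected form factor is the constant term in the Laurent expansion in $\delta$ of

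$$
F_{2n}(\theta_n+i\pi+\delta_n,\dots,\theta_1+i\pi+\delta_1,\theta_1,\dots,\theta_n).\tag{4.1}
$$

The $j$-th *pair* consists of the incoming particle $\theta_j$ and the outgoing particle $\theta_j+i\pi+\delta_j$. At $\delta=0$ their variables are $y_j$ and $-y_j$.

Insert (2.5) into (4.1), and let $F_J(\delta)$ be the contribution of one subset $J$ of the $2n$ particles. Let $J_0,J_1,J_2$ be the sets of pairs with zero, one and two members in $J$. For $i\in J_1$, the member in $J$ has variable $\eta_iy_i$. Thus $J$ determines a list as in section 3, with weight $W_J$.

Write $K_{jk}=K(\theta_j,\theta_k)$ and $(K\delta)_j=\sum_{k=1}^nK_{jk}\delta_k$. If row $a$ is plain and has rapidity $\theta$, put $K^{(a)}_k=K(\theta,\theta_k)$ and $q^{(a)}_r=q_r(\theta)$. For a tilded row use $\tilde K$ and $\tilde q_r$ instead.

**Lemma 1.** *The function $F_J(\delta)\prod_{j\in J_0}\delta_j$ is holomorphic at $\delta=0$, and equals*

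$$
W_J\det\begin{pmatrix}\operatorname{diag}\big((K\delta)_j\big)-\big(\delta_jK_{jk}\big)&\big(-\delta_j\,q_r(\theta_j)\big)\\[2pt] \big(K^{(a)}_k\big)&\big(q^{(a)}_r\big)\end{pmatrix}+O\big(\delta^{|J_0|+1}\big),\tag{4.2}
$$

*where $j,k\in J_0$ and $1\le a,r\le\ell$.*

The proof is in appendix B. Note that the kernel appearing here is $K$, whereas Theorem 1 of [1] is printed with $\varphi(\theta-\theta')+\varphi(\theta+\theta')$.

### 4.2 Cycles and paths

Let $F^{c,\ell}$ denote the contribution of $P_\ell$ to the connected form factor, and define

$$
B^\ell_n=\sum_{|J|=\ell}W_J\det\begin{pmatrix}(-K_{jk})&(-q_r(\theta_j))\\ (K^{(a)}_k)&(q^{(a)}_r)\end{pmatrix}.\tag{4.3}
$$

In (4.2), take the diagonal term in the rows of a subset $A\subset J_0$ and the remaining terms in the other rows. The coefficient of $\prod_{j\in A}\delta_j$ in $\prod_{j\in A}(K\delta)_j$ is the permanent of the principal submatrix $K_A$. This gives the first of the relations

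$$
F^{c,\ell}_{2n}=\sum_{A\subset\{1,\dots,n\}}\operatorname{per}K_A\;B^\ell(\theta_{A^c}),\qquad
B^\ell_n=\sum_{A\subset\{1,\dots,n\}}\det(-K_A)\,F^{c,\ell}(\theta_{A^c}).\tag{4.4}
$$

The second follows from MacMahon's identity: $\sum_{A\subset A'}\operatorname{per}K_A\det(-K_{A'\setminus A})=0$ for nonempty $A'$. The identity holds because each cycle of a permutation can be assigned to either factor, with opposite signs.

Expand the determinant in (4.3) over permutations. Each term consists of cycles within $J_0$ and of $\ell$ disjoint paths through $J_0$, leading from the rows $a$ to the columns $r$. The minus signs along a path cancel against its contribution to the sign of the permutation. The cycles cancel against the permanent in (4.4). Therefore

$$
F^{c,\ell}_{2n}=\sum_{|J|=\ell}W_J\sum_{J_0=A_1\sqcup\dots\sqcup A_\ell}\det_{a,r}\,T_r^{(a)}(A_a).\tag{4.5}
$$

Here $T^{(a)}_r(\emptyset)=q_r^{(a)}$, and otherwise

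$$
T_r^{(a)}(A)=\sum_{\text{orderings }(k_1,\dots,k_N)\text{ of }A}K^{(a)}_{k_1}K_{k_1k_2}\cdots K_{k_{N-1}k_N}\,q_r(\theta_{k_N}).
$$

### 4.3 Regularity and size

For $y,y'\ge2$ one has

$$
M(y,\pm y')\ge\tfrac12\big(1-|\cos2\beta|\big)^2(y^2+y'^2),\qquad
K=2\sin2\beta\;ss'\Big[\frac1{M(y,y')}+\frac1{M(y,-y')}\Big]\ge0.\tag{4.6}
$$

The functions $\tilde K/s'$, $q_r/s$ and $\tilde q_r$ are also rational in $y,y'$. In (4.3) every $s_j$ occurs twice, so $B_n^\ell$ is a symmetric rational function of the $y_j$.

Each term of (4.3) has at most a simple pole at $y_i=y_j$. It comes either from $E$, when $i,j\in J_1$, or from $\tilde K$. By symmetry these poles cancel in the sum. Hence the denominator of $B^\ell_n$ divides

$$
\mathcal D_n=\prod_jv(y_j)\prod_{i\le j}\big[(y_i+y_j)M(y_i,y_j)M(y_i,-y_j)\big]^2,\tag{4.7}
$$

and both $B^\ell_n$ and $F^{c,\ell}_{2n}$ are regular for all real rapidities.

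**Lemma 2.** *For an admissible operator and any $\lambda>0$ there are $C,c>0$ such that, for all $n$ and all real rapidities,*

$$
\sum_{\ell\le2n}|B_n^\ell|\le C\exp\Big(-\frac{c\,n^2}{\log^3(n+2)}+\lambda\sum_jy_j\Big).
$$

The proof is in appendix C.

## 5 Summation of finite temperature expectation values

### 5.1 Proof of Theorem 2

Regard $K$ as an integral operator with measure $d\mu$. It is bounded and non-negative, and $\int K(\theta,\theta')d\mu(\theta')\le\nu_*$. Hence $\operatorname{tr}K^N=O(\nu_*^N)$.

Decomposing the permanent in (4.4) into cycles gives

$$
\sum_{n,\ell}\frac{t^n}{n!}\int d\mu^n\,|F^{c,\ell}_{2n}|\le\exp\Big(\sum_{N\ge1}\frac{t^N}N\operatorname{tr}K^N\Big)\sum_{n,\ell}\frac{t^n}{n!}\int d\mu^n\,|B^\ell_n| .
$$

The first factor is finite for $t<1/\nu_*$. Choose $\lambda$ so small that $\int e^{\lambda y}d\mu<\infty$. Then Lemma 2 shows that the second factor is finite for every $t$. *Qed.*

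The same decomposition without absolute values gives

$$
\langle\mathcal O\rangle^R=\frac1{\det(1-K)}\sum_{n,\ell}\frac1{n!}\int d\mu^n\,B^\ell_n .\tag{5.1}
$$

### 5.2 Proof of Theorem 3

By section 5.1 the sums over $n$ and $\ell$ can be interchanged. Since $B^\ell_n=0$ for $n<\ell/2$, the stated bound on the contribution of $P_\ell$ follows from (5.1) and Lemma 2.

Now fix $\ell$ and insert (4.5) into (1.1). The number of ways to label the vertices of a given path configuration is $n!/(n_1!n_2!)$, where $n_i=|J_i|$. Summing over the length of a path that starts from a plain row produces $\sum_NK^Nq_r=q_r^{\rm dr}$. For a tilded row it produces $\tilde q_r^{\rm dr}$. This gives (3.4), provided the steps can be justified in the presence of the poles of $W_J$ and $\tilde K$.

To justify them, call a vertex *marked* if it lies in $J_1\cup J_2$, or if it is the first vertex of a path starting from a tilded row. Group together the terms of (4.5) that differ only in how the unmarked vertices are distributed among the paths.

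After the factors $\tilde K$ are taken out of the determinant, each marked vertex carries exactly one plain row. The sum of the determinants in a group therefore vanishes when two marked rapidities coincide. All poles of $W_J$ and of the factors $\tilde K$ are simple and lie at such coincidences. So each group is a rational function of the $y_j$ that is regular and polynomially bounded on $[2,\infty)^n$. In particular it is integrable.

Integrate first over the unmarked vertices. The plain rows become $(K^Nq_r)(\theta_i)$. By (4.6), for $N\ge1$ the function $K^Nq_r/s$ is smooth in $y\in[2,\infty)$, and each of its derivatives is $O(\nu_*^N)$ uniformly in $y$.

Dividing by the differences $y_i-y_j$ of marked variables produces divided differences whose order is bounded in terms of $\ell$. Hence a group with $N$ unmarked vertices is bounded by $(N+1)^\ell\nu_*^N$ times a fixed polynomial in the marked variables. The sum over $N$ may thus be taken under the remaining integrals, and these converge absolutely.

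Finally, integrate over the first vertices of the tilded paths. Removing symmetric intervals around the poles of $\tilde K$ does not change the value in the limit. By linearity in each row, these integrals give the principal values in (3.2). *Qed.*

### 5.3 The infinite volume limit

Up to corrections exponentially small in the volume $L$, the mean value in a Bethe–Yang state with rapidities $\theta_1,\dots,\theta_N$ is [5]

$$
\langle\mathcal O\rangle_L=\frac1{\det\mathcal J}\sum_{A\subset\{1,\dots,N\}}F^c(\theta_A)\det\mathcal J_{A^c}.\tag{5.2}
$$

The Jacobian of the Bethe–Yang equations is $\mathcal J=\operatorname{diag}(\rho_j)-(K_{jk})$, with

$$
\rho_j=2mL\cosh\theta_j+\sum_k\big[\varphi(\theta_j-\theta_k)+\varphi(\theta_j+\theta_k)\big]+O(1).
$$

**Corollary.** *Take a sequence of states for which the root distribution $L^{-1}\sum_j\delta(\theta-\theta_j)$ converges weakly to a density with admissible filling $\nu$, and $L^{-1}\sum_je^{\lambda y_j}$ is bounded for some $\lambda>0$. Then for every admissible operator, (5.2) converges to the series (1.1) with that filling.*

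**Proof.** Expand both determinants in the $\rho_j$ and use (4.4). With $B=\sum_\ell B^\ell$,

$$
\langle\mathcal O\rangle_L=\frac{\sum_AB(\theta_A)\prod_{j\in A}\rho_j^{-1}}{\sum_A\det(-K_A)\prod_{j\in A}\rho_j^{-1}} .
$$

The quantity $\rho_j/(2\pi L)$ tends to the total density of roots and holes. Hence the measure $\sum_j\rho_j^{-1}\delta(\theta-\theta_j)\,d\theta$ tends to $d\mu$, with bounded exponential moments.

For each fixed $|A|$ the sums therefore tend to the corresponding integrals, since the omitted terms with repeated indices are $O(1/L)$. Lemma 2 dominates the numerator uniformly in $L$, and Hadamard's inequality dominates the denominator. The limit is (5.1). *Qed.*

### 5.4 Discussion of the results

The case $k=1$ provides an independent check. Differentiating the TBA equation gives $q_1^{\rm dr}=2\sin\beta\,\epsilon'(\theta)/(mR)$, so

$$
\langle V_1\rangle^R=1+\frac{8\sin2\beta}{mR}\int_0^\infty d\mu(\theta)\,\epsilon'(\theta)\,\frac{s\,(y^2+\kappa_1\kappa_2)}{v(y)} .\tag{5.3}
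$$

In the absence of boundary bound states, the $\gamma$-dependent part of the boundary free energy is [19, 20]

$$
\mathcal F(R)=-\frac{m(\sin\gamma_1+\sin\gamma_2)}{2\sin2\beta}-\frac1R\int_0^\infty\frac{d\theta}{2\pi}\big(-i\partial_\theta\log\mathcal R\big)\log(1+e^{-\epsilon}).
$$

One has $-i\partial_{\gamma_a}\log\mathcal R=2\kappa_as/(y^2-\kappa_a^2)$. After an integration by parts, (5.3) becomes

$$
\langle V_1\rangle^R=\frac{(\partial_{\gamma_1}-\partial_{\gamma_2})\mathcal F(R)}{(\partial_{\gamma_1}-\partial_{\gamma_2})\mathcal F(\infty)} .
$$

The two boundary couplings are functions of $\gamma_1-\gamma_2$ and $\gamma_1+\gamma_2$ respectively. So this is the Hellmann–Feynman relation, recovered from the form factors at every temperature.

The first integer exponential that is not such a derivative is

$$
\langle V_2\rangle^R=1+[2]\big(\langle V_1\rangle^R-1\big)+[2]\big([2]-1\big)\,\mathcal I_2[1],
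$$

where

$$
\begin{aligned}
\mathcal I_2[1]={}&8\cos^2\beta\int d\mu(\theta_1)d\mu(\theta_2)\sum_{\eta_1,\eta_2=\pm}\frac{s_1s_2\,E(\eta_2y_2,\eta_1y_1)}{d(\eta_1y_1)\,d(\eta_2y_2)}\Big[q_1^{\rm dr}(\theta_1)q_2^{\rm dr}(\theta_2)-q_2^{\rm dr}(\theta_1)q_1^{\rm dr}(\theta_2)\Big]\\
&-\int d\mu(\theta)\,\frac{4ys\,\big[q_1^{\rm dr}\tilde q_2^{\rm dr}-q_2^{\rm dr}\tilde q_1^{\rm dr}\big](\theta)}{v(y)\,(y^2-4\sin^2\beta)} .
\end{aligned}
$$

Convergence cannot be obtained from a bound $|F^c_{2n}|\le C^n$ of the kind suggested in [4]. Already for $V_1$, eq. (4.5) gives

$$
F^c_{2n}(\theta,\dots,\theta)=n!\,K(\theta,\theta)^{n-1}F_2^c(\theta).
$$

Formula (5.1) shows that this factorial growth is accounted for by one Fredholm determinant, which is the same for all admissible operators and all boundary conditions.

## 6 Conclusions and outlook

The main results are the convergence of the boundary series (1.1) in the sinh-Gordon model at all temperatures, and its sum (3.4). They rest on the complete solution (2.5) of the form factor equations. They hold for any admissible filling, and so also cover generalized Gibbs states.

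The theorems are statements within the form factor bootstrap. The identification of $V_k$ with the exponential field [11], the finite volume formula [5], and the representation of the Gibbs average by a typical Bethe state [4] are taken from earlier work. If the boundary has bound states, (1.1) describes the sector built on the boundary ground state.

Two questions remain open. The first is whether (3.4) factorizes into one-dimensional integrals, as happens for the closest bulk analogue, Pozsgay's multiple integral of dressed charges [8, 9]. The second is the extension to other diagonal theories, since the determinant in Lemma 1 uses the specific form of the sinh-Gordon $S$ matrix.

## Appendix A. Proof of Theorem 1

**Poles.** The sum (2.5) is symmetric and invariant under each $z_i\to1/z_i$, so it is a rational function of the $y_i$. Its terms have at most simple poles, located at $z_i=\pm1$, $y_i=\pm y_j$ and $y_i=0$. Inversion symmetry removes those at $z_i=\pm1$, and permutation symmetry removes those at $y_i=y_j$. So $G_n[P_\ell]$ has the required denominator.

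**Equation (2.3).** Put $z'=-ze^\delta$ and $y'=y(z')$. A pole at $\delta=0$ occurs only if neither particle is in $J$ and $(u,u')$ equals $(z,1/z')$ or $(1/z,z')$. In these two cases

$$
(y+y')\zeta(uu')\to\pm i\,s\sin2\beta,\qquad w(u)w(u')\to\frac{v(y)}{4\sin^22\beta\;y^2s^2}.
$$

In the first case every other particle contributes

$$
\zeta(zu_i)\zeta(-u_i/z)=\chi(z,y_i)\chi(-1/z,y_i)=\zeta(zz_i)\zeta(z/z_i),
$$

whether or not it lies in $J$. The product of these factors is $A(z)$. The second case gives $A(1/z)$. This proves (2.3), and it does so for each $J$ separately.

**Equation (2.4).** A pole at $y=0$ occurs only if the particle is outside $J$ and $u\to\pm i$. Then

$$
y\,w(u)\to\pm\frac{\kappa_1\kappa_2}{4\sin2\beta},\qquad\zeta(\pm iu_j)=\chi(\pm i,y_j)=1\mp\frac{2\sin2\beta}{y_j},
$$

which gives (2.4).

**Completeness.** One has $G_n[P_\ell]=0$ for $n<\ell$, and $G_\ell[P_\ell]=P_\ell$. If a solution vanishes for $n<\ell$, then (2.3) and (2.4) show that $G_\ell$ has no poles, so it is a symmetric polynomial. Subtracting the corresponding solution and iterating gives the unique expansion.

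**Exponentials.** Each factor in (2.5) has a finite limit under $z_i\to tz_i$, $t\to\infty$. So $\hat G_n[P_\ell=1]$ exists; denote it by $\hat G_n^\ell$. It is homogeneous of degree zero, has poles only at $z_i=-z_j$, and obeys the limiting form of (2.3).

Now let $z_n\to\infty$. If $n\in J$, then $\chi(u_i,y_n)\to1$. If $n\notin J$, then $\zeta\to1$, $w\to\pm i/(2\sin2\beta)$ and $\chi\to\omega^{\mp1}$. Hence

$$
\hat G^\ell_n\to\hat G_{n-1}^{\ell-1}+[\ell]\,\hat G^\ell_{n-1}.
$$

Since $c_{\ell+1}+[\ell]c_\ell=[k]c_\ell$, the sum $\sum_\ell c_\ell\hat G_n^\ell$ has the cluster property with factor $[k]$.

Suppose this sum agrees with the Koubek–Mussardo solution for fewer than $n$ particles. Then the difference for $n$ particles has no poles and has degree zero, so it is a constant. The cluster property forces this constant to vanish. *Qed.*

## Appendix B. Evaluation of the diagonal matrix element

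This appendix proves Lemma 1. Put $X(u)=y(u^2/\omega)$. For $x=y(u)$ and $x'=y(u')$, direct multiplication gives

$$
\zeta(uu')=\frac{X(u)-X(u')}{x^2-x'^2}\cdot\frac{M(x,-x')}{\big(y(u/\omega)+x'\big)\big(y(u'/\omega)+x\big)},\tag{B.1}
$$

$$
\big(X(u)-X(u')\big)\big(X(u)-X(1/u')\big)=(x^2-x'^2)\big(y(u/\omega)^2-x'^2\big),\tag{B.2}
$$

$$
M(x,x')=\big(x'-y(u\omega)\big)\big(x'-y(u/\omega)\big).\tag{B.3}
$$

By (2.2), the factor multiplying $G_{2n}$ in (4.1) takes at $\delta=0$ the value

$$
\prod_j\frac{4\sin2\beta\;y_j^2s_j^2}{v(y_j)}\prod_{i<j}\Pi_{ij},\qquad\Pi_{ij}=\frac{(y_i^2-y_j^2)^2}{M(y_i,y_j)M(y_i,-y_j)} .\tag{B.4}
$$

**Step 1: the sum over signs is a determinant.** Let $I$ be the complement of $J$ among the $2n$ particles. Denote the particle variables at finite $\delta$ by $\xi_i$, and put

$$
\tau(t)=\frac{\prod_{j\in J}(t-\xi_j)}{\prod_{i\in I}(t+\xi_i)} .
$$

By (B.1), the product of the factors $\zeta$ contains the Vandermonde determinant of the $X(u_i)$. The denominators $\xi_i^2-\xi_{i'}^2$ give one pole $1/\delta_j$ for each $j\in J_0$. Up to a factor holomorphic at $\delta=0$, the function $F_J\prod_{J_0}\delta_j$ is therefore the determinant of the functionals

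$$
p\mapsto\sum_{u:\ y(u)=\xi_i}\frac{y(u/\omega)+y(u)}{s(u)}\,\tau\big(y(u/\omega)\big)\,p\big(X(u)\big),\qquad i\in I,\tag{B.5}
$$

on the polynomials $p$ of degree less than $|I|$.

At $\delta=0$, $\tau$ reduces to the even function $\tau_0(t)=\prod_{J_2}(t^2-y_j^2)/\prod_{J_0}(t^2-y_j^2)$. Let $\varrho=\tau/\tau_0=1+O(\delta)$, and associate with $p$ the functions

$$
\psi(\vartheta)=2\cosh\vartheta\;p(2\cosh2\vartheta)\prod_\pm\tau_0\big(2\cosh(\vartheta\pm i\beta)\big),\qquad U_\pm(\vartheta)=\frac{\psi(\vartheta\mp i\beta)}{\tau_0(2\cosh\vartheta)} .
$$

The $U_\pm$ are holomorphic near every $\theta_j$. Up to a regular factor, (B.5) equals

$$
U_+(\vartheta)\,\varrho\big(2\sigma\cosh(\vartheta-2i\beta)\big)-U_-(\vartheta)\,\varrho\big(2\sigma\cosh(\vartheta+2i\beta)\big).\tag{B.6}
$$

Here $(\sigma,\vartheta)=(+,\theta_j)$ for an incoming particle, and $(\sigma,\vartheta)=(-,\theta_j+\delta_j)$ for an outgoing one.

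**Step 2: the leading order of each row.** Define

$$
\Delta\psi(\theta)=\frac{\psi(\theta+i\beta)-\psi(\theta-i\beta)}{2i},\qquad\tilde\Delta\psi(\theta)=\frac{\psi(\theta+i\beta)+\psi(\theta-i\beta)}2 .
$$

A pair $i\in J_1$ has a single row. At $\delta=0$ it is proportional to $\Delta\psi(\theta_i)$.

A pair $j\in J_0$ has two rows. At $\delta=0$ both equal $(U_+-U_-)(\theta_j)$, which is proportional to the difference of the residues of $\psi$ at $\theta_j\pm i\beta$. Subtract the incoming row from the outgoing one. The difference is $O(\delta)$. For the leading term of the determinant, it is needed only on those $\psi$ whose two residues agree. Denote their common value by $-2\alpha_j$.

Expanding $\tau$ to first order gives, for every $J$,

$$
\varrho(-2\cosh\vartheta)-\varrho(2\cosh\vartheta)=-\sum_{k=1}^n\delta_k\Big[\frac1{\sinh(\vartheta-\theta_k)}-\frac1{\sinh(\vartheta+\theta_k)}\Big]+O(\delta^2).
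$$

Since $1/\sinh(\theta-2i\beta)-1/\sinh(\theta+2i\beta)=i\varphi(\theta)$, the value of this expression at $\theta_j-2i\beta$ minus its value at $\theta_j+2i\beta$ is $-i(K\delta)_j$.

Write $1/\tau_0(2\cosh\vartheta)=t_j(\vartheta-\theta_j)+\dots$, with $t_j\neq0$. Then $U_\pm(\theta_j)=-2t_j\alpha_j$ and $(U_+-U_-)'(\theta_j)=-2it_j\Delta\psi(\theta_j)$. The difference of the two rows is thus

$$
2it_j\big[(K\delta)_j\,\alpha_j-\delta_j\,\Delta\psi(\theta_j)\big]+O(\delta^2).\tag{B.7}
$$

**Step 3: choice of basis.** Let $\mathcal V$ be the space of functions $2\cosh\vartheta\,\Psi(2\cosh2\vartheta)$, where $\Psi(X)$ is rational, is $O(X^{\ell-1})$ at infinity, and has at most simple poles at $X(z_j^{\pm1})$, $j\in J_0$. Its dimension is $2|J_0|+\ell$.

By (B.2), the functions $\psi$ of step 1 form the subspace of $\mathcal V$ on which $\Delta\psi(\theta_j)=\tilde\Delta\psi(\theta_j)=0$ for $j\in J_2$. We may therefore add these functionals as extra rows and take the determinant on $\mathcal V$. The incoming rows of $J_0$ then restrict it to the subspace with equal residues. Both operations change the determinant only by a factor independent of $\delta$.

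A basis of the subspace with equal residues is

$$
\phi_k(\vartheta)=-2\sum_{\vartheta'=\theta_k\pm i\beta}\Big[\frac1{\sinh(\vartheta-\vartheta')}-\frac1{\sinh(\vartheta+\vartheta')}\Big]\quad(k\in J_0),\qquad\psi_r(\vartheta)=2\cosh\big((2r-1)\vartheta\big)\quad(1\le r\le\ell).
$$

These functions satisfy

$$
\Delta\phi_k=K(\cdot,\theta_k),\qquad\tilde\Delta\phi_k=\tilde K(\cdot,\theta_k),\qquad\Delta\psi_r=q_r,\qquad\tilde\Delta\psi_r=\tilde q_r,
$$

and $\alpha_j$ is the coefficient of $\phi_j$. This proves (4.2), with some $\delta$-independent constant in place of $W_J$.

If $\ell=0$ and $n\geq1$, the matrix in (4.2) annihilates the vector $(\delta_k)$, so the constant is irrelevant. It remains to find the constant for $\ell\ge1$.

**Step 4: the constant when $J_0$ is empty.** In this case one can set $\delta=0$. For $i\in J_1$, the particle outside $J$ has $u_i=-\eta_iz_i^{\varepsilon}$ with $\varepsilon=\pm$. Assign the point $X_a=X(u_i)$ to the entry of $i$ in the list. Assign the points $X(z_j)$ and $X(1/z_j)$ to the two entries of $j\in J_2$.

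By (B.1)–(B.3), the factors $\Pi$, $\zeta$ and $\chi$ that link two different pairs multiply to

$$
\prod\,(X_{a'}-X_a)\,E(x_{a'},x_a),
$$

where $a$ runs over the entries of one pair and $a'$ over those of the other. The factors internal to a pair are

$$
i\in J_1:\quad\frac{2i\,s_i\cos\beta}{d(\eta_iy_i)}\cdot\varepsilon\cdot2\cosh(\theta_i-\varepsilon i\beta),\qquad\qquad
j\in J_2:\quad\frac{2y_js_j}{i\,v(y_j)}\big(X(1/z_j)-X(z_j)\big).
$$

The differences of the $X_a$ combine into $\det(X_a^{r-1})$. The functions $2\cosh\vartheta\,(2\cosh2\vartheta)^{r-1}$ are related to the $\psi_r$ by a unitriangular matrix.

For $i\in J_1$, the sum over $\varepsilon$ gives the row $-2i\,q_r(\theta_i)$. For $j\in J_2$, passing to the rows $q_r(\theta_j)$ and $\tilde q_r(\theta_j)$ gives the factor $2/\big(i(y_j^2-4\sin^2\beta)\big)$. Altogether $F_J(0)=W_J\det\big(q_r^{(a)}\big)$.

**Step 5: the constant in general.** Equation (2.3) holds for each $J$ separately. For the pair $j$ it involves

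$$
\frac{A(z_j)}{A(1/z_j)}=\prod_{k\ne j}\frac{S(\theta_j-\theta_k)S(\theta_j+\theta_k)}{S(\theta_j-\theta_k-\delta_k)S(\theta_j+\theta_k+\delta_k)}=1+i\sum_{k\ne j}K_{jk}\delta_k+O(\delta^2).
$$

Together with (B.4), this shows that taking the residue of $F_J$ at $\delta_j=0$, for $j\in J_0$, removes the pair $j$ and multiplies by $\sum_{k\ne j}K_{jk}\delta_k+O(\delta^2)$. Taking all these residues leaves, to leading order,

$$
W_J\det\big(q^{(a)}_r\big)\prod_{j\in J_0}\sum_{k\notin J_0}K_{jk}\delta_k .
$$

This is also the value of (4.2) when $\delta_j=0$ for all $j\in J_0$.

For generic $\beta$ and rapidities, $\det(q_r^{(a)})$ is nonzero, as one sees from its leading exponential at widely separated rapidities. The constant is then $W_J$. The remaining cases of (4.2) follow by continuity. *Qed.*

## Appendix C. The uniform estimate

This appendix proves Lemma 2. Two bounds are combined. One is effective for large $\ell$ and treats the terms of (2.5) as a Coulomb gas, a viewpoint used for vacuum two-point functions by Kozlowski [18]. The other is effective for small $\ell$ and uses the determinant (4.3).

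For each fixed $n$ the function $B^\ell_n$ grows at most polynomially, so we may assume that $n$ is large. Fix $Y\ge3$, put $\Lambda=\log(nY)$, and consider $B_n^\ell$ on the box $y\in[2,Y]^n$. The constants $C,c>0$ below may change from line to line, but do not depend on $n$, $\ell$ or $Y$.

### C.1 Reduction to separated rapidities

Let $\mathcal B$ be the maximum of $|B^\ell_n|$ on the box. By (3.1) and section 4.3, $B^\ell_n\mathcal D_n$ is a polynomial of degree at most $Cn$ in each variable. By (4.6), $|\partial_{y_j}\log\mathcal D_n|\le Cn$.

Thus $|\mathcal D_n|$ varies by a bounded factor on intervals of length $1/n$. Markov's inequality for polynomials, applied on such intervals, gives $|\partial_{y_j}B_n^\ell|\le Cn^3\mathcal B$.

Start from a maximum point and move each coordinate by at most $n^{-5}$ inside the box. This can be done so that the $y_j$ are at distance at least $n^{-7}$ from each other and from $2$. At the new point $|B_n^\ell|\ge\mathcal B/2$. It therefore suffices to consider rapidities with

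$$
e^{-7\Lambda}\le\theta_j\le\Lambda,\qquad|\theta_i-\theta_j|\ge e^{-7\Lambda}.\tag{C.1}
$$

### C.2 The bound for large $\ell$

By Lemma 1, the Laurent expansion of $G_{2n}$ in $\delta$ has no terms of negative total degree. So $F^{c,\ell}_{2n}$ equals (B.4) times the average of $G_{2n}[P_\ell]$ over the torus $|\delta_j|=e^{-9\Lambda}$.

There are at most $9^n$ terms in (2.5). In each term, the factors internal to the pairs, together with $P_\ell$, are bounded by $e^{Cn\Lambda}$. By (C.1), each factor linking two different pairs equals its value at $\delta=0$ times $1+O(n^{-2})$. It remains to bound the product of the linking factors at $\delta=0$.

Define

$$
V(\theta)=\int_0^{\sin^22\beta}\frac{dt}{\sinh^2\theta+t},\qquad Z(\theta)=\Big(\int_0^{\sin^2\beta}+\int_{\cos^2\beta}^1\Big)\frac{dt}{\sinh^2(\theta/2)+t},
$$

and put $V^\pm_{ij}=V(\theta_i-\theta_j)\pm V(\theta_i+\theta_j)$, and likewise $Z^\pm_{ij}$. Then

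$$
\log\Pi_{ij}=-V^+_{ij},\qquad\log|\zeta(\pm e^\theta)|=\tfrac12V(\theta),\qquad\log|\chi|=\tfrac14\big(V^+_{ij}\pm Z^+_{ij}\big).
$$

In the last formula, the upper sign applies when the two particles are both incoming or both outgoing.

Attach three numbers to the pair $j$ in a given term:

- $e_j$ is the number of its members in $J$, so that $\sum_je_j=\ell$;
- $g_j$ is the number of its incoming members in $J$ minus the number of its outgoing members in $J$;
- $h_j$ is the sum of the exponents $\varepsilon$ in $u=\pm z_j^\varepsilon$ over its members outside $J$.

The logarithm of the modulus of all factors linking the pairs $i$ and $j$ is

$$
-V^+_{ij}+\tfrac14\big[(2-e_i)(2-e_j)V^+_{ij}-h_ih_jV^-_{ij}\big]+\tfrac14\big[(2-e_i)e_j+(2-e_j)e_i\big]V^+_{ij}-\tfrac12g_ig_jZ^+_{ij},
$$

which simplifies to

$$
-\tfrac14e_ie_jV^+_{ij}-\tfrac14h_ih_jV^-_{ij}-\tfrac12g_ig_jZ^+_{ij}.\tag{C.2}
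$$

For $0<\alpha\le\pi/2$, the function $1/(\sinh^2\theta+\sin^2\alpha)$ has the positive Fourier transform

$$
\frac{2\pi\sinh\big((\pi/2-\alpha)\,\xi\big)}{\sin2\alpha\,\sinh(\pi\xi/2)},
$$

understood as a limit at $\alpha=\pi/2$.

Omit the range $t<e^{-16\Lambda}$ in the definitions of $V$ and $Z$. By (C.1), this changes each term (C.2) by $O(n^{-2})$. The truncated functions are positive definite and bounded by $C\Lambda$. The corresponding matrices $V^-$ and $Z^+$, with their diagonals included, are then positive semidefinite, because they are the quadratic forms of odd and even charge distributions on the points $\pm\theta_j$. Hence the last two terms of (C.2), summed over $i<j$, are at most $Cn\Lambda$.

The function $V$ is positive and decreasing in $|\theta|$. Divide $[0,\Lambda]$ into unit intervals and keep only the pairs $i,j$ lying in a common interval. The Cauchy–Schwarz inequality gives

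$$
\sum_{i<j}e_ie_jV_{ij}^+\ge\frac{V(1)}2\Big(\frac{\ell^2}{\Lambda+1}-2\ell\Big).
$$

It follows that $|F^{c,\ell}|\le\exp(Cn\Lambda-c\ell^2/\Lambda)$, and the same bound holds for every subset of the rapidities. The second relation in (4.4), together with $|\det K_A|\le(Cn)^n$, now gives

$$
|B_n^\ell|\le\exp\big(Cn\Lambda-c\,\ell^2/\Lambda\big).\tag{C.3}
$$

### C.3 The bound for small $\ell$

Let $\ell\le n/4$. There are at most $4^n$ sets $J$ in (4.3), and under (C.1) one has $|W_J|\le e^{C(\ell^2+1)\Lambda}$. The entries in the last $\ell$ rows and columns are at most $e^{C\ell\Lambda}$.

Expand the determinant along these rows and columns. This gives at most $(3n)^{2\ell}$ terms. Each is a product of at most $2\ell$ such entries and a minor of $(K_{jk})$ of size $N\ge n-2\ell\ge n/2$.

To bound this minor, choose $\rho>0$ with $3\rho<\min(2\beta,\pi-2\beta)$. Then $K(\theta,\theta')$ is holomorphic and bounded for $|\operatorname{Im}\theta|\le3\rho$, uniformly in real $\theta'$. Divide $[0,\Lambda]$ into intervals of length $\rho$.

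Suppose the rows $\vartheta_1,\dots,\vartheta_{N'}$ lie in one interval. By Newton interpolation, unitriangular row operations replace the $t$-th of them by $\prod_{i<t}(\vartheta_t-\vartheta_i)$ times the divided difference of $K$ at $\vartheta_1,\dots,\vartheta_t$. Cauchy's formula on a circle of radius $3\rho$ bounds the new entries by $C2^{-t}$.

There are at most $C\Lambda$ intervals, so Hadamard's inequality bounds the minor by $(C\sqrt N)^Ne^{-cN^2/\Lambda}$. Therefore

$$
|B^\ell_n|\le\exp\big(C(n+\ell^2)\Lambda-c\,n^2/\Lambda\big).\tag{C.4}
$$

### C.4 Combining the bounds

Fix a sufficiently small constant $c_0>0$. Use (C.4) for $\ell<c_0n/\Lambda$ and (C.3) otherwise. On the whole box this gives

$$
\sum_{\ell\le2n}|B_n^\ell|\le\exp\big(Cn\Lambda-c\,n^2/\Lambda^3\big).
$$

For given rapidities take $Y=\max(3,y_1,\dots,y_n)$.

If $Y\le n^2$, then $\Lambda\le3\log n$, and for large $n$ the right-hand side is at most $\exp(-cn^2/\log^3n)$.

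If $Y>n^2$, then for large $n$

$$
Cn\Lambda\le\tfrac32C\sqrt Y\log Y\le\lambda Y-\tfrac12\lambda n^2 .
$$

In both cases Lemma 2 follows. *Qed.*
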